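\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\inj}{\operatorname{inj}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Prb}{\mathbb P}
\newcommand{\cE}{\mathcal E}

\title{\bfseries A short proof of the edge-linear Tur\'an-good threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H$ is strictly $K_{r+1}$-Tur\'an-good if, for large $n$, the Tur\'an graph $T_r(n)$ has more copies of $H$ than any other $K_{r+1}$-free graph of order $n$. It is $K_{r+1}$-Tur\'an-stable if nearly extremal graphs are close to $T_r(n)$. Wang, Kang and Zhao proved that every graph $H$ with at least one edge has both properties when $r\ge 168e(H)$.

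We give a short, self-contained proof that needs only $r\ge 7e(H)$. Both properties follow from one inequality, which bounds the deficit in copies of $H$ from below by the deficit in edges.
\end{abstract}

\section{Introduction}

We consider finite simple graphs. The numbers of vertices and edges of a graph $G$ are written $v(G)$ and $e(G)$, and $N_G(x)$ is the neighborhood of a vertex $x$. We write $G+xy$ for the graph with edge set $E(G)\cup\{xy\}$, so that $G+xy=G$ if $xy$ is already an edge.

Let $N(H,G)$ count the subgraphs of $G$ isomorphic to $H$. Its maximum over all $F$-free graphs $G$ of order $n$ is the \emph{generalized Tur\'an number} $\ex(n,H,F)$. The systematic study of this function began with Alon and Shikhelman \cite{AS}, and is surveyed in \cite{GPsurvey}. An \emph{embedding} of $H$ into $G$ is an injective map $V(H)\to V(G)$ that sends edges to edges. The number of embeddings is $\inj(H,G)=|\Aut(H)|\,N(H,G)$.

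The \emph{Tur\'an graph} $T_r(n)$ is the complete $r$-partite graph of order $n$ with parts as equal as possible. One calls $H$ \emph{$K_{r+1}$-Tur\'an-good} if $T_r(n)$ attains $\ex(n,H,K_{r+1})$ for all large $n$, and \emph{strictly} so if, for all large $n$, no other graph attains it. One calls $H$ \emph{$K_{r+1}$-Tur\'an-stable} if for each $\varepsilon>0$ there is $\delta>0$ such that the following holds for all large $n$: any $K_{r+1}$-free graph $G$ of order $n$ with $N(H,G)\ge\ex(n,H,K_{r+1})-\delta n^{v(H)}$ can be made isomorphic to $T_r(n)$ by adding and deleting at most $\varepsilon n^2$ edges.

The following theorem settled a conjecture of Gerbner and Palmer \cite{GP}.

\begin{theorem}[Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek \cite{MNNRW}]
Every graph $H$ is $K_{r+1}$-Tur\'an-good for all $r\ge300v(H)^9$.
\end{theorem}

Stability in this range is due to Gerbner and Hama Karim \cite{GHK}. Morrison et al.\ expected that even a bound quadratic in $v(H)$ would need new ideas. Such a bound is contained in the next result.

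\begin{theorem}[Wang, Kang and Zhao \cite{WKZ}]
\label{thm:WKZ}
If $e(H)\ge1$ and $r\ge168e(H)$, then $H$ is strictly $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
\end{theorem}

The proof in \cite{WKZ} uses induction on $e(H)$ to bound the minimum degree, a second-moment estimate for the density of nonedges, a maximum cut, finite-difference estimates for balancing the parts, and a separate cleaning process for stability. Yang \cite{Yang} has since obtained Tur\'an-goodness and stability for $r\ge4v(H)^3+11v(H)^2$. Zhao, Kang and Wang \cite{ZKW} used cluster expansions to obtain strict Tur\'an-goodness for $r\ge Cv(H)$, with an unspecified absolute constant $C$. Neither statement implies Theorem \ref{thm:WKZ}.

We prove the following stronger form of Theorem \ref{thm:WKZ} without any of these tools.

\begin{theorem}
\label{thm:main}
If $e(H)\ge1$ and $r\ge7e(H)$, then $H$ is strictly $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable. Moreover, every $K_{r+1}$-free graph $G$ of order $n\ge100v(H)^2$ satisfies
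\begin{equation}
\label{eq:main}
\inj(H,T_r(n))-\inj(H,G)\ge\frac1{100}\bigl(e(T_r(n))-e(G)\bigr)n^{v(H)-2}.
\end{equation}
\end{theorem}

We keep the outline introduced in \cite{MNNRW} and followed in \cite{WKZ}: apply Zykov symmetrization \cite{Zykov}, pass to a complete multipartite graph by F\"uredi's method \cite{Furedi}, and balance the parts. Three changes make it short.
\begin{enumerate}
\item We maximize the number of embeddings minus a small multiple of the number of edges. This gives \eqref{eq:main}, and hence stability, with no analysis of nearly extremal graphs. Deriving stability from a penalized problem is a known device in the calculus of variations; see \cite{CL}.
\item A map that is not an embedding can be repaired by changing a single value at no more than two vertices of $H$. This observation replaces the degree and density estimates. It is a version, inside the host graph, of the comparison between colorings of $H$ and of $H-u$ in \cite[Lemma 2.2]{WKZ}.
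\item We balance two parts by moving a set of vertices chosen so that only the embeddings through one fixed vertex matter. The larger part is split as in \cite[Lemma 2.3]{MNNRW}, but the count reduces to the estimate already used for adding edges.
\end{enumerate}

Section \ref{sec:proof} contains the whole proof, and Section \ref{sec:remarks} discusses its range.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We allow a complete $r$-partite graph to have empty parts. The following lemma is Erd\H os's degree majorization argument \cite{Erdos}, as analyzed by F\"uredi \cite{Furedi}. We include its proof.

\begin{lemma}[Erd\H os \cite{Erdos}, F\"uredi \cite{Furedi}]
\label{lem:EF}
Every $K_{r+1}$-free graph $G$ can be turned into a complete $r$-partite graph $K$ on the same vertex set by adding $M$ edges and deleting $L$ edges, where $2L\le M$.
\end{lemma}

\begin{proof}
We use induction on $r$. There is nothing to prove if $G$ has no edges, which covers $r=1$. Otherwise let $B$ be the neighborhood of a vertex of maximum degree, and let $A:=V(G)\setminus B$. Each vertex of $A$ has degree at most $|B|$, so it has at least as many nonneighbors in $B$ as neighbors in $A$. Hence at least $2e(G[A])$ edges are missing between $A$ and $B$. Add all the missing edges between $A$ and $B$, delete the edges inside $A$, and apply induction to the $K_r$-free graph $G[B]$.
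\end{proof}

Fix $H$, $r$ and $n$ as in the theorem, and put
\[
h:=v(H),\qquad m:=e(H),\qquad c:=\frac1{100},
\]
so that $m/r\le1/7$ and $h^2\le cn$. An embedding \emph{uses} a pair $xy$ if it maps an edge of $H$ onto $xy$. Since $H$ has $2m$ oriented edges, a given pair in an $n$-vertex graph is used by at most $2mn^{h-2}$ embeddings.

\subsection{The strict Tur\'an-good conclusion}

Among all $K_{r+1}$-free graphs of order $n$, choose $G$ to maximize
\[
f(G):=\inj(H,G)-c\,e(G)\,n^{h-2}.
\]
We show that $G\cong T_r(n)$. This proves \eqref{eq:main}, which says precisely that $T_r(n)$ maximizes $f$.

Let $\varphi$ be chosen uniformly from all $n^h$ maps $V(H)\to V(G)$. Let $\cE$ be the event that $\varphi$ is an embedding, and let $p:=\Prb(\cE)=\inj(H,G)/n^h$.

A random map into $T_r(n)$ sends a given edge of $H$ inside a part with probability at most $1/r+1/n$, and identifies two given vertices with probability $1/n$. It therefore fails to be an embedding with probability at most $m/r+h^2/n\le m/r+c$. Since $f(G)\ge f(T_r(n))\ge\inj(H,T_r(n))-cn^h/2$, we get
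\begin{equation}
\label{eq:p}
1-p\le\frac mr+\frac{3c}2.
\end{equation}

For $u\in V(H)$ and $x\in V(G)$, let $\cE_{u,x}$ be the event that the map obtained from $\varphi$ by resetting its value at $u$ to $x$ is an embedding.

\begin{lemma}
\label{lem:reset}
For every $x\in V(G)$,
\[
\sum_{u\in V(H)}\Prb(\cE\setminus\cE_{u,x})\le2(1-p)+2c.
\]
\end{lemma}

\begin{proof}
Let $I(x)$ count the embeddings into $G$ whose image contains $x$. By averaging, some vertex $z$ has $I(z)\ge hpn^{h-1}$. If $x\ne z$, form $G'$ by changing the neighborhood of $x$ to $N_G(z)\setminus\{x\}$. Then $x$ and $z$ are nonadjacent twins in $G'$, so $G'$ is $K_{r+1}$-free, and $e(G')\le e(G)+n$. Embeddings avoiding $x$ are unaffected. Each embedding into $G$ that contains $z$ but not $x$ gives an embedding into $G'$ containing $x$, on replacing $z$ by $x$. At most $h^2n^{h-2}\le cn^{h-1}$ embeddings contain both vertices. Thus
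\[
0\ge f(G')-f(G)\ge I(z)-I(x)-2cn^{h-1}.
\]
Consequently, whether or not $x=z$,
\begin{equation}
\label{eq:sym}
\sum_u\Prb(\cE_{u,x})=\frac{I(x)}{n^{h-1}}\ge hp-2c.
\end{equation}

If $\varphi$ is not an embedding, then there are two vertices of $H$ that either have the same image or form an edge mapped to a nonedge. In that case $\cE_{u,x}$ can hold only if $u$ is one of these two vertices. Hence
\begin{equation}
\label{eq:repair}
\sum_u\Prb(\cE_{u,x}\setminus\cE)\le2(1-p).
\end{equation}
Now sum the identity $\Prb(\cE\setminus\cE_{u,x})=p-\Prb(\cE_{u,x})+\Prb(\cE_{u,x}\setminus\cE)$ over $u$, and apply \eqref{eq:sym} and \eqref{eq:repair}.
\end{proof}

It follows that every pair of vertices carries more than half of the trivial maximum $2mn^{h-2}$.

\begin{lemma}
\label{lem:pair}
For any distinct $x,y\in V(G)$, more than $(m+c)n^{h-2}$ embeddings of $H$ into $G+xy$ use $xy$.
\end{lemma}

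\begin{proof}
Let $(u,v)$ be an oriented edge of $H$. If $\cE_{u,x}$ and $\cE_{v,y}$ both hold, then resetting $\varphi(u)$ to $x$ and $\varphi(v)$ to $y$ gives an embedding into $G+xy$. Indeed, every pair of vertices other than $\{u,v\}$ lies in $H-v$ or in $H-u$, and on each of these graphs the new map agrees with an embedding into $G$. Each new map arises from $n^2$ choices of $\varphi$. So the number of embeddings into $G+xy$ with $u\mapsto x$ and $v\mapsto y$ is at least
\[
n^{h-2}\,\Prb(\cE_{u,x}\cap\cE_{v,y})\ge n^{h-2}\bigl(p-\Prb(\cE\setminus\cE_{u,x})-\Prb(\cE\setminus\cE_{v,y})\bigr).
\]
Sum this over the $2m$ oriented edges. A vertex of $H$ occurs at most $m$ times as $u$ and at most $m$ times as $v$. By Lemma \ref{lem:reset} and \eqref{eq:p}, the total is at least $n^{h-2}$ times
\[
2m\bigl(p-2(1-p)-2c\bigr)\ge m\Bigl(2-\frac{6m}r-13c\Bigr)\ge m\Bigl(\frac87-\frac{13}{100}\Bigr)>m(1+c)\ge m+c.\qedhere
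\]
\end{proof}

We apply Lemma \ref{lem:pair} twice. When several nonedges of $G$ are added at once, the embeddings it provides for them are all new and distinct, because each uses exactly one nonedge of $G$.

\begin{lemma}
\label{lem:complete}
The graph $G$ is complete $r$-partite.
\end{lemma}

\begin{proof}
Take $K$, $M$ and $L$ from Lemma \ref{lem:EF}, and suppose that $M>0$. Adding the $M$ edges creates more than $M(m+c)n^{h-2}$ embeddings. Deleting the $L$ edges afterwards destroys at most $2Lmn^{h-2}\le Mmn^{h-2}$. Since $e(K)-e(G)\le M$, we obtain $f(K)>f(G)$, a contradiction. Hence $M=L=0$ and $G=K$.
\end{proof}

\begin{lemma}
\label{lem:balanced}
The part sizes of $G$ differ by at most one.
\end{lemma}

\begin{proof}
Let $A$ be a largest part and $B$ a smallest part, so that $|B|\le n/r$. Suppose that $d:=|A|-|B|-1\ge1$. Choose $x\in A$ and a set $D\subseteq A\setminus\{x\}$ of size $d$. Let $G'$ be the complete $r$-partite graph obtained by moving $D$ from $A$ to $B$. The two new parts have sizes $|B|+1$ and $|A|-1$, with $x$ in the first. Therefore
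\[
e(G')=e(G)+d\qquad\text{and}\qquad G'-x\cong G-x.
\]
By this isomorphism, $G$ and $G'$ admit equally many embeddings that use no edge at $x$. It remains to compare the embeddings that do use an edge at $x$.

To pass from $G$ to $G'$, first add all edges between $D$ and $A\setminus D$. By Lemma \ref{lem:pair}, the $d$ edges between $x$ and $D$ create more than $d(m+c)n^{h-2}$ such embeddings. Then delete the $d|B|$ edges between $D$ and $B$, none of which contains $x$. Each deleted edge is used by at most $4m^2n^{h-3}$ such embeddings: there are $2m$ choices for the oriented edge of $H$ mapped to it, and at most $2m$ for the nonisolated vertex mapped to $x$. The total loss is at most
\[
d\cdot\frac nr\cdot4m^2n^{h-3}\le dmn^{h-2}.
\]
Thus $\inj(H,G')-\inj(H,G)>cdn^{h-2}$. This means that $f(G')>f(G)$, a contradiction.
\end{proof}

Hence $G\cong T_r(n)$, and \eqref{eq:main} is proved. By Tur\'an's theorem, which is also immediate from Lemma \ref{lem:EF}, every other $K_{r+1}$-free graph of order $n$ has fewer edges than $T_r(n)$. By \eqref{eq:main}, it then has fewer copies of $H$. So $H$ is strictly $K_{r+1}$-Tur\'an-good.

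\subsection{The stability conclusion}

Now let $G$ be any $K_{r+1}$-free graph of order $n$ with $N(H,G)\ge\ex(n,H,K_{r+1})-\delta n^h$. By \eqref{eq:main},
\[
t:=e(T_r(n))-e(G)\le100\,|\Aut(H)|\,\delta n^2.
\]
The Erd\H os--Simonovits stability theorem already finishes the proof. For completeness, we recall from \cite{Furedi} how the case we need follows from Lemma \ref{lem:EF}.

With $K$, $M$ and $L$ as in that lemma, $M+L\le3(M-L)=3(e(K)-e(G))\le3t$. The part sizes $a_1,\dots,a_r$ of $K$ satisfy
\[
\sum_{i=1}^r\Bigl(a_i-\frac nr\Bigr)^2=\Bigl(1-\frac1r\Bigr)n^2-2e(K)\le2t+r,
\]
because $e(K)\ge e(T_r(n))-t$ and the corresponding sum for $T_r(n)$ is at most $r$. So $K$ can be balanced by moving at most $r(\sqrt{2t+r}+1)$ vertices. In total, at most $3t+rn(\sqrt{2t+r}+1)$ edits turn $G$ into $T_r(n)$. Given $\varepsilon>0$, this is at most $\varepsilon n^2$ once $\delta$ is small and $n$ is large. The proof of Theorem \ref{thm:main} is complete.\qed

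\section{Concluding remarks}
\label{sec:remarks}

The bound on $r$ is used only in the last display of Lemma \ref{lem:pair}, and in Lemma \ref{lem:balanced}, where $r\ge4m$ is enough. Taking $c$ smaller and $n\ge h^2/c$, the same proof gives strict Tur\'an-goodness and stability for every $r>6e(H)$.

The argument requires a random map to be an embedding with probability close to one, so it does not reach the vertex-linear range of \cite{ZKW} for dense graphs. This suggests the following question.

\begin{problem}
Is there an absolute constant $C$ such that, whenever $e(H)\ge1$ and $r\ge Cv(H)$, inequality \eqref{eq:main} holds for large $n$ with $1/100$ replaced by a positive constant depending on $H$ and $r$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and C.~Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{CL}
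M.~Cicalese and G.~P.~Leonardi, A selection principle for the sharp quantitative isoperimetric inequality, \emph{Arch. Ration. Mech. Anal.} 206 (2012), 617--643.

\bibitem{Erdos}
P.~Erd\H os, On the graph theorem of Tur\'an (in Hungarian), \emph{Mat. Lapok} 21 (1970), 249--251.

\bibitem{Furedi}
Z.~F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity, \emph{J. Combin. Theory Ser. B} 115 (2015), 66--71.

\bibitem{GHK}
D.~Gerbner and H.~Hama Karim, Stability from graph symmetrization arguments in generalized Tur\'an problems, \emph{J. Graph Theory} (2024); arXiv:2303.17718.

\bibitem{GP}
D.~Gerbner and C.~Palmer, Some exact results for generalized Tur\'an problems, \emph{European J. Combin.} 103 (2022), 103519.

\bibitem{GPsurvey}
D.~Gerbner and C.~Palmer, Survey of generalized Tur\'an problems -- counting subgraphs, arXiv:2506.03418.

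\bibitem{MNNRW}
N.~Morrison, JD~Nir, S.~Norin, P.~Rz\k{a}\.zewski and A.~Wesolek, Every graph is eventually Tur\'an-good, \emph{J. Combin. Theory Ser. B} 162 (2023), 231--243; arXiv:2208.08499.

\bibitem{WKZ}
Y.~Wang, L.~Kang and X.~Zhao, Tur\'an-good monotonicity thresholds, arXiv:2608.17134.

\bibitem{Yang}
J.~Yang, Every graph is eventually Tur\'an-good and Tur\'an-stable, arXiv:2609.29493.

\bibitem{ZKW}
X.~Zhao, L.~Kang and Y.~Wang, A vertex-linear threshold for eventually Tur\'an good and the cluster method, arXiv:2609.25038.

\bibitem{Zykov}
A.~A.~Zykov, On some properties of linear complexes (in Russian), \emph{Mat. Sbornik} 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
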